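\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\ri{\mathrm i}
\def\zb{\mathbb Z}
\def\rb{\mathbb R}
\def\E{\mathbb E}
\def\Pb{\mathbb P}
\def\Var{\operatorname{Var}}

\title{\bf Log-concavity in the number of parts\\ and a conjecture of Haselgrove and Temperley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda=(\lambda_j)$ be a sequence of positive integers with $\sum\lambda_j^{-2}<\infty$, and let $p(n,k)$ count the partitions of $n$ into exactly $k$ parts from $\Lambda$. Haselgrove and Temperley conjectured that, for large $n$, this number is greatest for at most two consecutive values of $k$. Suppose that $\Lambda$ has greatest common divisor $1$ and a doubling counting function. We prove that $p(n,k)$ is strictly log-concave throughout its peak if and only if every non-zero residue class misses at least three terms of $\Lambda$. The conjecture follows for all such sequences. Under two conditions on exponential sums, we prove log-concavity for all $k$ except boundedly many at each end of the range. This covers the squares, all higher powers and the Piatetski-Shapiro sequences. For the primes, $p(n,k)$ is not unimodal.
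\end{abstract}

\section{Introduction and statement of results}

\subsection{Background}

Let $\Lambda=(\lambda_j)_{j\ge1}$ be a non-decreasing sequence of positive integers, equal terms being regarded as different parts. We always assume that
$$\sum_{j\ge1}\lambda_j^{-2}<\infty,$$
which is automatic if the terms are distinct. The number $p(n,k)$ of partitions of $n$ into exactly $k$ parts from $\Lambda$ is given by
\begin{equation}
\sum_{n,k\ge0}p(n,k)z^kq^n=\prod_{j\ge1}\frac1{1-zq^{\lambda_j}}.
\end{equation}

For $\lambda_j=j$, Erd\H{o}s and Lehner \cite{EL} found the limit law of the number of parts. Auluck, Chowla and Gupta \cite{ACG} conjectured that $p(n,k)$ is unimodal in $k$, and Szekeres \cite{Sz} proved this for large $n$.

In 1954 Haselgrove and Temperley \cite{HT} obtained an asymptotic formula for $p(n,k)$ for a wide class of sequences, with the powers and the primes as the main examples. They conjectured that, \emph{for each large $n$, the greatest value of $p(n,k)$ is attained for at most two consecutive values of $k$}; see also the survey \cite{Gu}. Their limit theorem was extended by Lee \cite{Lee}, Richmond \cite{Ri}, and Goh and Hitczenko \cite{GH}. A limit theorem does not by itself decide the conjecture, because neighbouring values near the maximum differ by much less than its error term. We know of no earlier general solution.

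\medskip

Differences with respect to $n$ are better understood. Roth and Szekeres \cite{RS} proved monotonicity of partition functions under a growth condition and an equidistribution condition. Bateman and Erd\H{o}s \cite{BE} found an exact arithmetic criterion for the eventual positivity of the differences of $\sum_kp(n,k)$. For log-concavity in $n$ of partitions into powers, see O'Sullivan \cite{OS}.

\subsection{Main results}

We give an exact arithmetic criterion in the variable $k$, and then extend Szekeres' theorem in a stronger form. Put
$$N(x)=\#\{j:\lambda_j\le x\},\qquad \Psi(z)=\sum_{j\ge1}e^{-\lambda_jz},\qquad \psi_t(\beta)=\frac{\Psi(t-\ri\beta)}{\Psi(t)}.$$
We do not use the analytic hypotheses of \cite{HT}, and work with the following conditions.
\begin{enumerate}[(I)]
\item $N(2x)\ll N(x)$ for $x\ge\lambda_1$.
\item There is $c>0$ such that $|\psi_t(\beta)|\le1-c$ for all small $t>0$ and $t\le|\beta|\le\pi$.
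\item There is an integer $s\ge1$ such that $\int_{-\pi}^{\pi}|\psi_t(\beta)|^s\,d\beta\ll t$ as $t\to0^+$.
\end{enumerate}

\begin{theorem}\label{th1}
Suppose that $\Lambda$ satisfies {\rm(I)} and has greatest common divisor $1$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every $d\ge2$ and every $r\not\equiv0\pmod d$, there are at least three indices $j$ with $\lambda_j\not\equiv r\pmod d$.
\item For every $\varepsilon\in(0,1]$ and all sufficiently large $n$, the integers $k$ with $p(n,k)\ge\varepsilon\max_lp(n,l)$ are consecutive, and each of them satisfies
\begin{equation}\label{lc}
p(n,k)^2>p(n,k-1)\,p(n,k+1).
\end{equation}
\end{enumerate}
In particular, if {\rm(a)} holds and $n$ is large, then $p(n,k)$ attains its greatest value at one value of $k$ or at two consecutive values.
\end{theorem}

\begin{remark}
No lower bound for $N(x)$ is required. Condition (a) holds if every positive integer divides three terms of $\Lambda$, as for the powers, the Fibonacci numbers and the factorials. It also holds for $1,2,4,8,\ldots$. Moreover (II) implies both (a) and $\gcd\Lambda=1$. Indeed, if a class modulo $d\ge2$ contains all but finitely many terms, then $|\psi_t(2\pi/d)|\to1$.
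\end{remark}

Clearly $p(n,k)=0$ for $k>n/\lambda_1$. The next theorem covers the whole remaining range, apart from boundedly many values at each end.

\begin{theorem}\label{th2}
Suppose that $\Lambda$ is strictly increasing and satisfies {\rm(I)}, {\rm(II)} and {\rm(III)}. There is a constant $C=C(\Lambda)$ such that \eqref{lc} holds whenever
$$C\le k\le n/\lambda_1-C.$$
In particular, $p(n,k)$ is unimodal in this range.
\end{theorem}

\begin{corollary}\label{cor1}
Let $\kappa\ge1$ be real and $\lambda_j=\lfloor j^\kappa\rfloor$. Then \eqref{lc} holds for $C(\kappa)\le k\le n-C(\kappa)$, and the conjecture of Haselgrove and Temperley is true for $\Lambda$.
\end{corollary}

\begin{remark}
Neither end of the range can be included. For the squares, $p(n,n)=p(n,n-3)=1$ and $p(n,n-1)=0$ when $n\ge4$. Also $p(4^a,1)=1$ and $p(4^a,2)=0$.
\end{remark}

The primes violate (a), since only one of them is even. For them the conjecture holds within a parity class, while unimodality fails.

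\begin{corollary}\label{cor2}
Let $\Lambda$ be the sequence of primes. For large $n$, the greatest value of $p(n,k)$ is attained at one value $k$ or at two values $k,k+2$, where $k\equiv n\pmod2$. The number of strict local maxima of $k\mapsto p(n,k)$ tends to infinity with $n$.
\end{corollary}

When (a) fails, we do not decide whether an exact tie between non-adjacent maxima actually occurs.

We use the saddle-point method in the probabilistic form of Fristedt \cite{Fr}. As in Odlyzko and Richmond \cite{OR}, differences are taken inside the Fourier integral. Sections \ref{s2} and \ref{s3} contain the proofs of the two theorems, subject to three propositions. Section \ref{s4} checks (II) and (III) for Corollary \ref{cor1}, and Section \ref{s5} proves the propositions. Implied constants may depend on $\Lambda$, and $c$ denotes a positive constant that may change from line to line.

\section{The proof of Theorem \ref{th1}}\label{s2}

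For $t>0$ and $\nu>-\lambda_1$, put $r_j=e^{-t(\lambda_j+\nu)}$. Let $X_j$ be independent random variables with $\Pb(X_j=l)=(1-r_j)r_j^l$ for $l\ge0$, and put
$$v_j=\Var X_j=\frac{r_j}{(1-r_j)^2},\qquad K=\sum_jX_j,\qquad S=\sum_j\lambda_jX_j.$$
With $Z=\prod_j(1-r_j)^{-1}$ we have
\begin{equation}\label{tilt}
P(k,n):=\Pb(K=k,\,S=n)=Z^{-1}e^{-t(n+\nu k)}p(n,k).
\end{equation}
Thus \eqref{lc} is equivalent to the same inequality for $P$, for any choice of $t$ and $\nu$. Let $\Delta$ be the forward difference in $k$. Suppressing $n$, we have
\begin{equation}\label{id}
P(k-1)P(k+1)-P(k)^2=P(k)\,\Delta^2P(k-1)-\Delta P(k-1)\,\Delta P(k).
\end{equation}
Write $\theta_j=\alpha+\beta\lambda_j$. The characteristic function of $(K,S)$ satisfies
\begin{equation}\label{phi}
\varphi(\alpha,\beta)=\prod_j\frac{1-r_j}{1-r_je^{\ri\theta_j}},\qquad
|\varphi(\alpha,\beta)|^{-2}=\prod_j\left(1+4v_j\sin^2\frac{\theta_j}2\right).
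\end{equation}
From now on $L=1/t$, $N=N(L)$ and $\tau^2=\Var S$, and $\gamma$ is the standard normal density. Since $\sum\lambda_j^{-2}<\infty$, we have $N\ll L^2$. A dyadic decomposition and (I) give, for fixed $a\ge0$, $c>0$ and small $t$,
\begin{equation}\label{sum}
\sum_j(1+t\lambda_j)^ae^{-ct\lambda_j}\asymp N.
\end{equation}

The next two propositions are proved in Section \ref{s5}. The density in the first is a P\'olya frequency function in the sense of Schoenberg \cite{Sc}.

\begin{proposition}\label{pf}
Let $\nu_0>-\lambda_1$, and let $\mathsf e_j$ be independent exponential variables of mean $1$. The variable
$$\Xi=\sum_j\frac{\mathsf e_j-1}{\lambda_j+\nu_0}$$
has a density $f\in C^\infty(\rb)$ which tends to $0$ at $\pm\infty$. It is positive exactly on an interval $(u_*,\infty)$ with $-\infty\le u_*<0$. On this interval $h=f'/f$ satisfies $h'<0$. Moreover, $h^2/|h'|$ is unbounded on the set where $h>0$.
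\end{proposition}

\begin{proposition}\label{pb}
Assume {\rm(I)}, and let $t\to0$ and $\nu\to\nu_0\in(-\lambda_1,\infty)$. Then $\tau^2\asymp L^2N$, and the pair
$$\big((K-\E K)/L,\ (S-\E S)/\tau\big)$$
converges in law to the distribution with density $f(u)\gamma(w)$. For each $J$ there is $\beta_0>0$ such that, eventually,
$$|\varphi(\alpha,\beta)|\ll_J(1+L^2\alpha^2+\tau^2\beta^2)^{-J}\qquad(|\alpha|\le\pi,\ |\beta|\le\beta_0).$$
\end{proposition}

In the rest of this section $\nu=0$. For $\omega=(\alpha_\omega,\beta_\omega)\in(\rb/2\pi\zb)^2$, define
$$D(\omega)=\{j:\alpha_\omega+\beta_\omega\lambda_j\notin2\pi\zb\},\qquad \ell(\omega)=\#D(\omega),\qquad \Omega=\{\omega:\ell(\omega)\le5\}.$$
Fix seven terms of $\Lambda$ with distinct values. If $\omega\in\Omega$, two of their indices lie outside $D(\omega)$. Hence $\Omega$ is a finite set of torsion points. For $\omega\in\Omega$ put
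$$c_\omega=\prod_{j\in D(\omega)}\frac{\lambda_j}{1-e^{\ri(\alpha_\omega+\beta_\omega\lambda_j)}}\ne0,\qquad
f_\omega=\prod_{j\in D(\omega)}\Big(1+\frac1{\lambda_j}\frac d{du}\Big)f.$$

\begin{lemma}\label{exp}
Assume {\rm(I)}, and write $u=(k-\E K)/L$ and $w=(n-\E S)/\tau$. As $t\to0$, uniformly in $k$ and $n$,
$$P(k,n)=\sum_{\omega\in\Omega}e^{-\ri(\alpha_\omega k+\beta_\omega n)}P_\omega(k,n)+O(t^6),$$
where, for $a=0,1,2$,
$$L^{1+a}\tau\,\Delta^aP_\omega(k,n)=t^{\ell(\omega)}\big(c_\omega f_\omega^{(a)}(u)\gamma(w)+o(1)\big).$$
\end{lemma}

\begin{proof}
For a small fixed $\delta>0$, define
$$P_\omega(k,n)=\frac1{4\pi^2}\iint_{|\alpha|,|\beta|<\delta}\varphi(\alpha_\omega+\alpha,\beta_\omega+\beta)\,e^{-\ri(\alpha k+\beta n)}\,d\alpha\,d\beta.$$
Every point outside $\Omega$ has a neighbourhood on which six fixed $\theta_j$ stay away from $2\pi\zb$. There the corresponding factors of $\varphi$ are $O(t)$, and the others have modulus at most $1$. By compactness $\varphi\ll t^6$ outside the squares around $\Omega$. Fourier inversion gives the first formula.

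On the square around $\omega$, the product of the factors with $j\in D(\omega)$ is $O(t^{\ell(\omega)})$. It equals $t^{\ell(\omega)}(c_\omega+o(1))$ when $\alpha,\beta,t\to0$. The other factors give the characteristic function at $(\alpha,\beta)$ of the pair $(K_\omega,S_\omega)$ obtained by deleting the indices in $D(\omega)$.

Proposition \ref{pb} applies to the shortened sequence. The deletion changes $\E S$ by $O(L)=o(\tau)$ and $\tau^2$ by $O(L^2)=o(\tau^2)$. So $((K_\omega-\E K)/L,(S_\omega-\E S)/\tau)$ converges in law to an independent pair, consisting of $\Xi-\sum_{j\in D(\omega)}\mathsf e_j/\lambda_j$ and a standard normal variable. The former has density $f_\omega$, because $1+\lambda^{-1}d/du$ inverts convolution with $\lambda e^{-\lambda u}{\bf 1}_{u>0}$.

Finally, $\Delta^a$ multiplies the integrand by $(e^{-\ri\alpha}-1)^a$. Substitute $\alpha=\xi/L$, $\beta=\eta/\tau$, and use dominated convergence with the bound of Proposition \ref{pb} for $J=3$. The convergence is uniform, since $k$ and $n$ enter only through $e^{-\ri(\xi u+\eta w)}$.
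\end{proof}

Since $\tau\ll L^2$, we have $L^3\tau t^6\ll t$. So the error $O(t^6)$ is negligible in everything below.

Let $\omega\in\Omega$, and let $d$ be the order of $\beta_\omega$. The terms with $j\notin D(\omega)$ are exactly those in one class $r$ modulo $d$, and $\alpha_\omega\ne0$ if and only if $r\not\equiv0\pmod d$. Conversely, a class $r$ modulo $d$ gives the point $(-2\pi r/d,2\pi/d)$. Therefore (a) says that
\begin{equation}\label{a}
\ell(\omega)\ge3\quad\text{whenever }\alpha_\omega\ne0.
\end{equation}
Also, $\gcd\Lambda=1$ gives $\ell(\omega)\ge1$ when $\alpha_\omega=0$ and $\omega\ne0$.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
Choose $t$ with $\E S=n$, so that $t\to0$ as $n\to\infty$. Consider $L^{1+a}\tau\Delta^aP$ for $a\le2$. By \eqref{a}, a point with $\alpha_\omega\ne0$ contributes $O(L^at^3)=o(1)$. For a point $\omega\ne0$ with $\alpha_\omega=0$, the exponential factor does not depend on $k$, so the contribution is $O(t)$. Hence, uniformly in $k$,
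$$L^{1+a}\tau\,\Delta^aP(k,n)=\gamma(0)f^{(a)}(u)+o(1)\qquad(a=0,1,2).$$
For large $n$, every $k$ in (b) therefore has $u$ in the compact interval $\{f\ge\frac\varepsilon2\max f\}$. On this interval $ff''-f'^2=f^2h'\le-c$, by Proposition \ref{pf}. By \eqref{id}, $P(k,n)$ is positive and strictly log-concave on the corresponding interval of integers $k$. This proves (b). The last assertion of the theorem is the case $\varepsilon=1$.
\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)}]
Suppose that $\ell=\min\{\ell(\omega):\alpha_\omega\ne0\}$ is at most $2$. Let $Q\ge2$ be a common multiple of the orders of the points of $\Omega$. Fix $u_0$ with $f(u_0)>0$. Let $t\to0$, and take $k=\E K+u_0L+O(1)$ and $n=\E S+O(1)$ in prescribed classes modulo $Q$. By Lemma \ref{exp}, $\max_lP(l,n)\ll1/(L\tau)$.

If $\ell=0$, all terms lie in one non-zero class, so $p(n,k)p(n,k+1)=0$. Take $k\equiv n\equiv0\pmod Q$. Lemma \ref{exp} shows that $P(k,n)$ and $P(k+Q,n)$ are both $\gg1/(L\tau)$. Since $P(k+1,n)=0$, (b) fails.

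Let $\ell\in\{1,2\}$. Then $L\tau P(k,n)\to\gamma(0)f(u_0)$, so $k$ is one of the integers in (b) for some fixed $\varepsilon$. Put
$$R(k,n)=\sum_{\alpha_\omega\ne0,\ \ell(\omega)=\ell}(2\cos\alpha_\omega-2)\,c_\omega f_\omega(u_0)\,e^{-\ri(\alpha_\omega k+\beta_\omega n)}.$$
This is a real function on $(\zb/Q\zb)^2$ with mean zero. The Fourier coefficients of the non-negative function $\max R-R$ are bounded by its mean. Hence $\max R\ge cf_\omega(u_0)$ for a fixed $\omega$ in the sum, with $c$ independent of $u_0$. Choose the classes of $k$ and $n$ so that $R(k,n)=\max R$. By Lemma \ref{exp} and \eqref{id},
$$\frac{(L\tau)^2}{\gamma(0)^2t^{\ell}}\big(P(k-1)P(k+1)-P(k)^2\big)\longrightarrow
\begin{cases}f(u_0)\max R,&\ell=1,\\ f(u_0)\max R-f(u_0)^2|h'(u_0)|,&\ell=2.\end{cases}$$
It remains to choose $u_0$ so that the limit is positive. If $\ell=1$, take the mode of $f$, where $f_\omega=f>0$. If $\ell=2$, let $\lambda,\lambda'$ be the terms indexed by $D(\omega)$. Where $h>0$ we have
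$$\lambda\lambda'f_\omega/f=(h+\lambda)(h+\lambda')+h'\ge h^2-|h'|.$$
By Proposition \ref{pf}, there is $u_0$ with $cf_\omega(u_0)>f(u_0)|h'(u_0)|$. So \eqref{lc} fails in both cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Condition (I) follows from Chebyshev's estimates. By Dirichlet's theorem, $\Omega=\{0,\omega\}$ with $\omega=(\pi,\pi)$. Here $\ell(\omega)=1$, $c_\omega=1$ and $f_\omega=f+f'/2$. With $\E S=n$, Lemma \ref{exp} gives
$$\frac{L^2\tau}{\gamma(0)}\Delta P(k,n)=o(1)+\begin{cases}-2f(u),&k\equiv n\pmod2,\\ 2f(u)+2f'(u),&k\not\equiv n\pmod2.\end{cases}$$
So the sign of $\Delta P$ alternates while $u$ lies in a small fixed interval around the mode of $f$. This interval contains $\gg L$ values of $k$, including every point where $P$ is greatest. Such points therefore satisfy $k\equiv n\pmod2$. On this class $P=P_0+P_\omega+O(t^6)$. Identity \eqref{id}, with differences of step $2$, shows that $P$ is strictly log-concave along the class in that interval.
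\end{proof}

\section{The proof of Theorem \ref{th2}}\label{s3}

In this section $\Lambda$ satisfies the hypotheses of Theorem \ref{th2}. Let $Y,Y_1,Y_2,\ldots$ be independent with $\Pb(Y=\lambda_j)=e^{-t\lambda_j}/\Psi(t)$, so that their characteristic function is $\psi_t$. Condition (II) and the standard inequality $1-|\psi_t(2\beta)|^2\le4(1-|\psi_t(\beta)|^2)$ give
\begin{equation}\label{gap}
|\psi_t(\beta)|\le1-c\min(1,L^2\beta^2)\qquad(|\beta|\le\pi).
\end{equation}
Letting $\beta\to0$ shows that $\Var Y\gg L^2$, and $1-|\psi_t(t)|\le t\,\E Y$ shows that $\E Y\gg L$. Together with \eqref{sum}, this gives
$$\Psi(t)\asymp N,\qquad \E Y\asymp L,\qquad \Var Y\asymp L^2,\qquad \E Y^3\ll L^3.$$
By (III),
\begin{equation}\label{conc}
\max_n\Pb(Y_1+\dots+Y_s=n)\ll t,\qquad\text{and hence}\qquad N\gg L^{1/s},
\end{equation}
where the second bound comes from $n=s\lambda_1$.

Put $W=e^{-t\nu}N$. Expanding the logarithms in \eqref{phi}, we get
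$$-\log|\varphi|\ge\sum_jr_j(1-\cos\theta_j)\ge e^{-t\nu}\Psi(t)(1-|\psi_t(\beta)|),$$
and therefore
\begin{equation}\label{minor}
|\varphi(\alpha,\beta)|\le\exp\big(-cW\min(1,L^2\beta^2)\big)\qquad(|\beta|\le\pi).
\end{equation}

The following counterpart of Proposition \ref{pb} is also proved in Section \ref{s5}.

\begin{proposition}\label{pg}
Let $t\to0$, $\nu\to\infty$ and $W\to\infty$, and put $\sigma^2=\Var K$. Then $\sigma\to\infty$, $\sigma\ll L$ and $\tau^2\asymp WL^2$. For each $J$ we eventually have
$$|\varphi(\alpha,\beta)|\ll_J(1+\sigma^2\alpha^2+\tau^2\beta^2)^{-J}\qquad(|\alpha|\le\pi,\ |\beta|\le t).$$
Along a subsequence, $((K-\E K)/\sigma,(S-\E S)/\tau)$ converges in law to a non-degenerate Gaussian vector.
\end{proposition}

Suppose that Theorem \ref{th2} is false. Then \eqref{lc} fails along a sequence of pairs $(n,k)$ with
$$k\to\infty,\qquad m:=n-\lambda_1k\to\infty.$$
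We pass to subsequences freely and reach a contradiction in each of three ranges. Note that non-negative numbers with $A_{-1}+A_1<2A_0$ satisfy $A_{-1}A_1<A_0^2$.

\subsection{Few parts}

Suppose that $k\le(\log n)^2$. Choose $t$ with $k\,\E Y=n$. Then $t\to0$ and $L\asymp n/k$. By \eqref{conc}, $\Psi=\Psi(t)$ exceeds any fixed power of $k$.

Let $l\in\{k-1,k,k+1\}$. By Burnside's lemma, $l!\,p(n,l)=\sum_gF(g)$. Here $g$ runs over the permutations of $l$ letters, and $F(g)$ counts the tuples $(j_1,\ldots,j_l)$ fixed by $g$ with $\lambda_{j_1}+\dots+\lambda_{j_l}=n$.

If $g$ has $l-a$ cycles, then $F(g)\le e^{tn}\Psi^{l-a}$. If $g$ has at least $s$ fixed points, \eqref{conc} improves this by a factor $O(t)$. Otherwise $a\ge(l-s)/2$, so that $\Psi^{-a/2}\le t$ for large $k$. In both cases $F(g)\ll te^{tn}\Psi^{l-a/2}$. Since $\sum_gy^{a(g)}=\prod_{i<l}(1+iy)$, separating the identity permutation gives
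\begin{equation}\label{burn}
A_l:=l!\,e^{-tn}\Psi^{-l}p(n,l)=\Pb(Y_1+\dots+Y_l=n)+O(tk^2\Psi^{-1/2}).
\end{equation}
The second difference of the probabilities in \eqref{burn} is
$$\frac1{2\pi}\int_{-\pi}^{\pi}\psi_t(\beta)^{k-1}(\psi_t(\beta)-1)^2e^{-\ri n\beta}\,d\beta.$$
By (II) and (III), the range $|\beta|>t$ contributes $O(te^{-ck})$.

For $|\beta|\le t$, put $\beta=\eta/\sqrt{k\Var Y}$. For fixed $\eta\ne0$ we have $\psi_t^{k-1}e^{-\ri n\beta}\to e^{-\eta^2/2}$ and $\psi_t-1\sim\ri\beta\,\E Y$. Also $|\psi_t|^{k-1}\le e^{-c\eta^2}$ by \eqref{gap}, and $|\psi_t-1|\le|\beta|\,\E Y$. By dominated convergence this range contributes
$$-(\gamma(0)+o(1))\frac{(\E Y)^2}{(k\Var Y)^{3/2}}\le-ctk^{-3/2}.$$
This outweighs both error terms, so $A_{k-1}+A_{k+1}<2A_k$. Since $\Psi^l/l!$ is log-concave in $l$, \eqref{lc} follows, a contradiction.

\subsection{The middle range}

From now on $k>(\log n)^2$. Put $b_j=\lambda_j-\lambda_1$. The function
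$$\mu k+tm-\sum_j\log(1-e^{-\mu-tb_j})\qquad(\mu,t>0)$$
tends to infinity as $(\mu,t)$ leaves the compact subsets of the open quadrant. Take a point where it is least, and define $\nu$ by $\mu=t(\lambda_1+\nu)$. Then $\E K=k$ and $\E S=n$. Since $m\le\sum_{j\ge2}b_j/(e^{tb_j}-1)$ and $m\to\infty$, we have $t\to0$. We may assume that $\nu\to\nu_0\in[-\lambda_1,\infty]$. Here we treat $\nu_0>-\lambda_1$.

We claim that $W\gg(\log L)^2$. For $t\nu\le1$ this follows from \eqref{conc}. For $t\nu>1$ we have $\E X_j\asymp r_j$, so $k\asymp W$ and $n\asymp WL$. Then $L\ll n$, and the claim follows from $k>(\log n)^2$. By \eqref{minor}, $\varphi$ is thus smaller than any power of $t$ for $t\le|\beta|\le\pi$.

If $\nu_0<\infty$, use Proposition \ref{pb} and put $\sigma=L$. If $\nu_0=\infty$, use Proposition \ref{pg}. Let $\Phi(u,w)$ be the limiting density. Fourier inversion and dominated convergence, as in Lemma \ref{exp}, give
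$$\sigma^{1+a}\tau\,\Delta^aP(k+i,n)\longrightarrow\partial_u^a\Phi(0,0)\qquad(a=0,1,2;\ i=-1,0).$$
At the origin $\Phi\,\partial_u^2\Phi-(\partial_u\Phi)^2<0$. This is clear for a Gaussian density, and follows from Proposition \ref{pf} in the other case. Now \eqref{id} gives \eqref{lc}, a contradiction.

\subsection{Many parts}

It remains to treat $\nu_0=-\lambda_1$, that is, $\mu=o(t)$. We keep $t$ and remove the smallest part. Let $(K',S')$ and $(K'',S'')$ be the pairs of Section \ref{s2} formed from the sequences $(b_j)_{j\ge2}$ and $(b_j)_{j\ge3}$, with a new parameter $\nu'$ in place of $\nu$. Write $b=b_2$.

Let $\nu'$ range over a compact subset of $(-b,\infty)$ for the first pair, and of $(-b_3,\infty)$ for the second. Proposition \ref{pb} applies to both. Their characteristic functions are $O(e^{-cN})$ for $t\le|\beta|\le\pi$. Indeed, in the proof of \eqref{minor}, the shift by $\lambda_1$ only changes $\alpha$ and $\nu$, and the omitted terms change the sum by $O(1)$.

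Since $v_j\ll(tb_j)^{-2}e^{-ctb_j}$ and the $b_j$ are distinct,
\begin{equation}\label{der}
-\frac{\partial\,\E K'}{\partial\nu'}=t\sum_jv_j\ll L,\qquad
-\frac{\partial\,\E S'}{\partial\nu'}=t\sum_jb_jv_j\ll L\log L,
\end{equation}
and likewise for $(K'',S'')$. At $\nu'=\mu/t$ we have $\E K'=k-1/(e^\mu-1)$ and $\E S'=m$.

Unless stated otherwise we now take $\nu'=0$, and we put $\tau^2=\Var S'\asymp L^2N$. By \eqref{der} and \eqref{conc},
\begin{equation}\label{u}
u:=t(k-\E K')\to\infty,\qquad m-\E S'\ll L\log L,\qquad L(\log L)^2=o(\tau).
\end{equation}
Subtracting $\lambda_1$ from every part shows that $p(n,k+i)$ counts the partitions of $m-\lambda_1i$ into at most $k+i$ parts from $(b_j)_{j\ge2}$. So, up to a positive factor independent of $i$, it equals $e^{-t\lambda_1i}(H_i-T_i)$, where
$$H_i=\Pb(S'=m-\lambda_1i),\qquad T_i=\Pb(K'>k+i,\ S'=m-\lambda_1i).$$
Fourier inversion, Proposition \ref{pb} and \eqref{u} give
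\begin{equation}\label{H}
H_1-2H_0+H_{-1}=-(\lambda_1^2\gamma(0)+o(1))\,\tau^{-3}.
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{T}
T_1-2T_0+T_{-1}\ge-o(\tau^{-3}).
\end{equation}

Put $M(a)=\E e^{taK''}$. The derivative of $\log M(a)$ is $t$ times the mean of $K''$ at $\nu'=-a$. By \eqref{der}, for fixed $0\le a<b_3$,
\begin{equation}\label{M}
M(a)e^{-tak}\asymp e^{-au}.
\end{equation}
In the same way $\E e^{t(K'-k)/2}\ll e^{-u/2}$, so $T_i\ll e^{-u/2}$ for $|i|\le1$. This proves \eqref{T} if $u>(\log L)^2$. Assume that $u\le(\log L)^2$.

Put
$$z_0=e^{tb-\ri b\beta},\qquad y=ze^{-\ri\lambda_1\beta},\qquad G(z,\beta)=\E\,z^{K''}e^{\ri\beta S''}.$$
The function $G$ is analytic in $|z|<e^{tb_3}$. Moreover $G(e^{ta+\ri\alpha},\beta)=M(a)\varphi_a(\alpha,\beta)$, where $\varphi_a$ is the characteristic function of $(K'',S'')$ at $\nu'=-a$. By Cauchy's formula, $T_1-2T_0+T_{-1}$ equals
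$$\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{-\ri\beta m}}{2\pi\ri}\oint_{|z|=e^{t/2}}\frac{1-e^{-tb}}{1-z/z_0}\,G(z,\beta)\,\frac{y-2+y^{-1}}{z-1}\,\frac{dz}{z^{k+1}}\,d\beta.$$
Move the contour to $|z|=e^{t(b+1/2)}$. Since $b_3\ge b+1$, it crosses only the pole $z_0$.

On the new contour write $z=e^{t(b+1/2)+\ri\alpha}$ with $|\alpha|\le\pi$. The first fraction in the inner integral is $O(1)$. Also $|z-1|\gg t$ and $y-2+y^{-1}\ll t^2+\alpha^2+\beta^2$. By \eqref{M} and Proposition \ref{pb}, the new contour contributes
\begin{equation}\label{rem}
O\big(t^2\tau^{-1}e^{-(b+1/2)u}\big).
\end{equation}

The pole contributes
\begin{equation}\label{pole}
(1-e^{-tb})M(b)e^{-tbk}\cdot\frac1{2\pi}\int_{-\pi}^{\pi}\varphi_b(-b\beta,\beta)\,e^{-\ri\beta(m-bk)}\,\frac{4\sinh^2\frac12(tb-\ri\lambda_2\beta)}{z_0-1}\,d\beta.
\end{equation}
The last fraction is $O(t(1+\tau^2\beta^2))$, and it is asymptotic to $tb$ when $\tau\beta$ is bounded. The function $\varphi_b(-b\beta,\beta)$ is the characteristic function of $S''-bK''$ at $\nu'=-b$. By Proposition \ref{pb}, this variable is asymptotically normal on a scale $\asymp\tau$. By \eqref{der} and \eqref{u}, its mean differs from $m-bk$ by $O(L(\log L)^2)=o(\tau)$.

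Dominated convergence and \eqref{M} now show that \eqref{pole} is asymptotic to a positive quantity of order $t^2\tau^{-1}e^{-bu}$. As $u\to\infty$, it outweighs \eqref{rem}. This proves \eqref{T}. With \eqref{H} it gives \eqref{lc}, and this last contradiction proves Theorem \ref{th2}. \qed

\section{The check of conditions (II) and (III)}\label{s4}

Let $\lambda_j=\lfloor j^\kappa\rfloor$ with $\kappa\ge1$. This sequence is strictly increasing, and $N(x)\sim x^{1/\kappa}$ gives (I). So Corollary \ref{cor1} follows once (II) and (III) are checked.

\subsection{Integral exponents}

For an integer $\kappa$ and a large fixed $s$, the number of representations of a large $n$ as a sum of $s$ positive $\kappa$-th powers is $\asymp n^{s/\kappa-1}$. This is the Hardy--Littlewood theorem on Waring's problem \cite[Chapter 2]{Va}. Hence $\Pb(Y_1+\dots+Y_s=n)$ is $\ll t$ for all $n$, and $\gg t$ for $L\le n\le2L$.

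The upper bound and Parseval's identity give (III) with exponent $2s$. By the lower bound, the law of $Y_1+\dots+Y_s$ contains the uniform law on $\zb\cap[L,2L]$ with a weight bounded below. The characteristic function of that uniform law has modulus at most $1-c$ for $t\le|\beta|\le\pi$. This gives (II).

\subsection{Non-integral exponents}

We separate the fractional part of $j^\kappa$ from the phase and apply van der Corput's method. Zhou and Li \cite[Section 3]{ZL} check the Roth--Szekeres condition for these sequences in this way. Here we need a power saving.

\begin{lemma}\label{ps}
Let $\kappa>1$ be non-integral. There is $\delta>0$ such that $\psi_t(\beta)\ll(L|\beta|)^{-\delta}$ for $t\le|\beta|\le\pi$.
\end{lemma}

\begin{proof}
Let $M\ge1$ be an integer, and let $I\subset(M,2M]$ be an interval. Suppose that a real function $\phi$ satisfies $|\phi^{(i)}|\asymp FM^{-i}$ on $I$ for $1\le i\le q+2$. Van der Corput's estimate \cite[Theorem 2.9]{GK} states that
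$$\sum_{j\in I}e^{2\pi\ri\phi(j)}\ll M(FM^{-q-2})^{\delta_0}+M/F,\qquad \delta_0=\frac1{2^{q+2}-2}.$$
With $q=\lceil\kappa\rceil$ we obtain
\begin{equation}\label{vdc}
\sum_{j\in I}e^{2\pi\ri zj^\kappa}\ll M^{1-\delta_0}+\frac M{|z|M^\kappa}\qquad(0<|z|\le M).
\end{equation}

Put $y=\beta/2\pi$, $g(x)=e^{-2\pi\ri y\{x\}}$ and $\varepsilon=M^{-\delta_0/3}$. Then $e^{\ri\beta\lambda_j}=e^{2\pi\ri yj^\kappa}g(j^\kappa)$. Let $g_\varepsilon$ be the convolution of $g$ with the triangular probability density on $[-\varepsilon,\varepsilon]$. Its $l$-th Fourier coefficient is $\ll\min(1,(\varepsilon l)^{-2})$.

We have $g(x)-g_\varepsilon(x)\ll\varepsilon$ unless $x$ is within $\varepsilon$ of an integer. By \eqref{vdc} and the Erd\H{o}s--Tur\'an inequality, $j^\kappa$ is that close to an integer for $O(\varepsilon M)$ values $j\in I$. So replacing $g$ by $g_\varepsilon$ costs $O(\varepsilon M)$. Expand $g_\varepsilon$ in its Fourier series, and use \eqref{vdc} for $|l|<M$ and the trivial bound for $|l|\ge M$. This gives
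$$\sum_{j\in I}e^{\ri\beta\lambda_j}\ll\varepsilon M+\varepsilon^{-1}M^{1-\delta_0}+\varepsilon^{-2}+M\min\Big(1,\frac1{|y|M^\kappa}\Big)
\ll M^{1-\delta_0/3}+M^{1/2}|\beta|^{-1/(2\kappa)}.$$
Partial summation over dyadic blocks now yields
$$\Psi(t-\ri\beta)\ll L^{1/\kappa}\big(L^{-\delta_0/(3\kappa)}+(L|\beta|)^{-1/(2\kappa)}\big).$$
Since $\Psi(t)\asymp L^{1/\kappa}$ and $|\beta|\le\pi$, the lemma follows.
\end{proof}

Lemma \ref{ps} gives (III) for any $s>1/\delta$. It also gives (II) for $L|\beta|\ge C_0$, with $C_0$ a large constant. Finally, $tY$ converges in law to a gamma variable of shape $1/\kappa$. Hence $|\psi_t(tx)|\to(1+x^2)^{-1/(2\kappa)}$ uniformly for $1\le|x|\le C_0$, which gives the rest of (II).

\section{The proofs of Propositions \ref{pf}, \ref{pb} and \ref{pg}}\label{s5}

\subsection{The limiting density}

\begin{proof}[Proof of Proposition \ref{pf}]
Put $a_j=\lambda_j+\nu_0$. The characteristic function of $\Xi$ has modulus $\prod_j(1+\xi^2/a_j^2)^{-1/2}$, which decays faster than any power. So $f$ exists, is smooth, and tends to $0$ at $\pm\infty$. The densities of the partial sums are convolutions of log-concave functions, and they converge uniformly to $f$. Hence $f$ is log-concave. Its support is unbounded above and its mean is $0$, so $\{f>0\}=(u_*,\infty)$ with $u_*<0$.

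In the same way, the density $g$ of $\Xi'=\Xi-\mathsf e_1/a_1$ is smooth, log-concave, and positive exactly on an interval unbounded above. Put $g_1(x)=e^{a_1x}g(x)$ and $G_1(u)=\int_{-\infty}^ug_1$. Then $f(u)=a_1e^{-a_1u}G_1(u)$. If $f(u)>0$, then $g_1(u)>0$ and
$$h'(u)=\frac{g_1'(u)G_1(u)-g_1(u)^2}{G_1(u)^2}.$$
This is negative if $g_1'(u)\le0$.

Otherwise let $\rho=g_1'(u)/g_1(u)>0$. By log-concavity, $g_1(x)\le g_1(u)e^{\rho(x-u)}$. Equality cannot hold for all $x<u$, because $\E e^{-B\Xi'}<\infty$ for every $B>0$. The latter follows from $\E e^{-B(\mathsf e_j-1)/a_j}\le e^{B^2/(2a_j^2)}$. Hence $G_1(u)<g_1(u)/\rho$, and again $h'(u)<0$.

Let $u_1$ be the mode of $f$, so that $h>0$ on $(u_*,u_1)$. Suppose that $h^2\le B|h'|$ there. Then $(1/h)'\ge1/B$. Since $1/h>0$, this forces $u_*>-\infty$ and $h(u)\le B/(u-u_*)$. Integrating gives $f(u)\gg(u-u_*)^B$ on $(u_*,u_1)$. This is impossible, as $f$ is smooth and vanishes to the left of $u_*$.
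\end{proof}

\subsection{Bounded $\nu$}

In the last two proofs we use the bound $\E|X_j-\E X_j|^3\ll v_j+v_j^{3/2}$. We also use $\sin^2(\theta/2)\gg\theta^2$ for $|\theta|\le\pi+1$.

\begin{proof}[Proof of Proposition \ref{pb}]
We have $v_j\ll(t\lambda_j)^{-2}e^{-ct\lambda_j}$ for all $j$, and $v_j\asymp(t\lambda_j)^{-2}$ for $\lambda_j\le L$. By \eqref{sum},
$$\tau^2\asymp L^2N,\qquad \sum_j\lambda_j^3(v_j+v_j^{3/2})\ll L^3N=o(\tau^3).$$
So $(S-\E S)/\tau$ is asymptotically normal by Lyapunov's theorem. Each $t(X_j-\E X_j)$ converges in law to $(\mathsf e_j-1)/(\lambda_j+\nu_0)$. For fixed $j_0$, the indices $j\le j_0$ contribute $o(1)$ to the variance of $S/\tau$. The indices $j>j_0$ contribute $O(\sum_{j>j_0}\lambda_j^{-2})$ to the variance of $tK$. Letting $j_0\to\infty$ proves the joint convergence, with independent coordinates.

For the bound on $\varphi$, we may take $J$ to be a positive integer. Put
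$$\xi=L\alpha,\qquad \eta=\tau\beta,\qquad A=1+\xi^2+L^2\beta^2,\qquad N_1=N\big(\min(L,1/|\beta|)\big).$$
We can make $N_1$ exceed any given constant by taking $\beta_0$ and $t$ small. By (I), there is $B\ge1$ with $N_1\gg A^{-B/2}N$. For $j\le N_1$ we have $|\theta_j|\le\pi+1$, so \eqref{phi} gives
\begin{equation}\label{prod}
|\varphi|^{-2}\ge\prod_{j\le N_1}\big(1+c(\xi/\lambda_j+L\beta)^2\big).
\end{equation}
For fixed $i,j$ with $\lambda_i\ne\lambda_j$, the product of the two corresponding factors is $\gg A$. Using $\lceil4BJ\rceil$ disjoint such pairs, we get $|\varphi|\ll A^{-2BJ}$. This suffices if $|\eta|\le A^B$.

Let $|\eta|>A^B$. Then $\xi^2\le|\eta|$, so we may assume that $|\eta|$ is large. We have
$$N_1L^2\beta^2\gg A^{-B/2}\eta^2\ge|\eta|^{3/2}.$$
As $\lambda_j^{-2}$ is non-increasing and summable, $\lambda_j^{-2}\ll1/N_1$ for $j>N_1/2$. Hence $|\xi|/\lambda_j\le L|\beta|/2$ for these $j$. If $N_1\ge8J$, then \eqref{prod} gives
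$$|\varphi|^{-2}\ge(1+cL^2\beta^2)^{N_1/2}\ge\Big(1+\frac{cN_1L^2\beta^2}{8J}\Big)^{4J}\gg_J|\eta|^{4J},$$
which is the required bound.
\end{proof}

\subsection{Unbounded $\nu$}

\begin{proof}[Proof of Proposition \ref{pg}]
For $\nu\ge0$ we have
$$e^{-t\nu}e^{-t\lambda_j}\le v_j\ll e^{-t\nu}(t\lambda_j)^{-2}e^{-ct\lambda_j}.$$
Together with \eqref{sum} and $\E Y^2\gg L^2$, this gives $\sigma\ll L$ and
$$\tau^2\asymp WL^2,\qquad \lambda_j^2v_j\ll L^2,\qquad \sum_j\lambda_j^3(v_j+v_j^{3/2})\ll WL^3=o(\tau^3).$$
It also gives
$$\sum_{\lambda_j>L}v_j\ll W\ll\sum_{\lambda_j\le L}v_j.$$
Thus $\sigma\to\infty$ and $\sum_{\lambda_j\le L}v_j\gg\sigma^2$.

The $v_j$ decrease with $j$. For each fixed $j$ we have $v_j/v_1\to1$, since $t\to0$ and $\nu\to\infty$. So $v_1=o(\sigma^2)$, and $\sum_j(v_j+v_j^{3/2})=o(\sigma^3)$. By Lyapunov's theorem, the normalized pair has a Gaussian limit along any subsequence on which its correlation converges.

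Put $\xi=\sigma\alpha$ and $\eta=\tau\beta$, with $|\alpha|\le\pi$ and $|\beta|\le t$. By \eqref{minor}, $|\varphi|\le e^{-c\eta^2}$. This proves the bound if $|\xi|\le C_0|\eta|$, for any fixed $C_0$. If $|\xi|>C_0|\eta|$ and $C_0$ is large, then
$$\sum_{\lambda_j\le L}v_j\theta_j^2\ge\frac{\alpha^2}2\sum_{\lambda_j\le L}v_j-\eta^2\gg\xi^2,\qquad
\max_jv_j\theta_j^2\ll\frac{v_1}{\sigma^2}\xi^2+\frac{\eta^2}W=o(\xi^2).$$
Fix $\varepsilon>0$. The numbers $4v_j\sin^2(\theta_j/2)$ with $\lambda_j\le L$ have sum at least $c\xi^2$, with $c$ independent of $\varepsilon$. Each of them is eventually at most $\varepsilon\xi^2$. By \eqref{phi} and the concavity of $\log(1+x)$,
$$|\varphi|^{-2}\ge(1+\varepsilon\xi^2)^{c/\varepsilon}.$$
Taking $\varepsilon=c/(2J)$ proves the bound. The bound makes the limiting characteristic function integrable, so the Gaussian limit is non-degenerate.
\end{proof}

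\begin{thebibliography}{99}

\bibitem{ACG} F. C. Auluck, S. Chowla and H. Gupta, On the maximum value of the number of partitions of $n$ into $k$ parts, \emph{J. Indian Math. Soc.} 6 (1942), 105--112.

\bibitem{BE} P. T. Bateman and P. Erd\H{o}s, Monotonicity of partition functions, \emph{Mathematika} 3 (1956), 1--14.

\bibitem{EL} P. Erd\H{o}s and J. Lehner, The distribution of the number of summands in the partitions of a positive integer, \emph{Duke Math. J.} 8 (1941), 335--345.

\bibitem{Fr} B. Fristedt, The structure of random partitions of large integers, \emph{Trans. Amer. Math. Soc.} 337 (1993), 703--735.

\bibitem{GH} W. M. Y. Goh and P. Hitczenko, Random partitions with restricted part sizes, \emph{Random Structures Algorithms} 32 (2008), 440--462.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

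\bibitem{Gu} H. Gupta, Partitions -- a survey, \emph{J. Res. Nat. Bur. Standards} 74B (1970), 1--29.

\bibitem{HT} C. B. Haselgrove and H. N. V. Temperley, Asymptotic formulae in the theory of partitions, \emph{Proc. Cambridge Philos. Soc.} 50 (1954), 225--241.

\bibitem{Lee} D. V. Lee, The asymptotic distribution of the number of summands in unrestricted $\Lambda$-partitions, \emph{Acta Arith.} 65 (1993), 29--43.

\bibitem{OR} A. M. Odlyzko and L. B. Richmond, On the unimodality of high convolutions of discrete distributions, \emph{Ann. Probab.} 13 (1985), 299--306.

\bibitem{OS} C. O'Sullivan, Detailed asymptotic expansions for partitions into powers, arXiv:2205.13468.

\bibitem{Ri} L. B. Richmond, Some general problems on the number of parts in partitions, \emph{Acta Arith.} 66 (1994), 297--313.

\bibitem{RS} K. F. Roth and G. Szekeres, Some asymptotic formulae in the theory of partitions, \emph{Quart. J. Math. Oxford} (2) 5 (1954), 241--259.

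\bibitem{Sc} I. J. Schoenberg, On P\'olya frequency functions I, \emph{J. Analyse Math.} 1 (1951), 331--374.

\bibitem{Sz} G. Szekeres, Some asymptotic formulae in the theory of partitions II, \emph{Quart. J. Math. Oxford} (2) 4 (1953), 96--111.

\bibitem{Va} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{ZL} N. H. Zhou and Y.-L. Li, Partitions into Piatetski-Shapiro sequences, arXiv preprint, 2021.

\end{thebibliography}

\end{document}
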